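\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\ox}{\otimes}
\newcommand{\lo}{\multimap}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Store}{\mathrm{Store}}
\newcommand{\cons}{\mathrm{in}}
\newcommand{\fold}{\mathrm{fold}}
\newcommand{\sem}[1]{[\![#1]\!]}
\DeclareMathOperator*{\colim}{colim}

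\begin{document}

\title[Message passing without representability]{Message passing without representability: \\ conservativity of datatypes and polymorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cockett and Pastro identified linear actegories with representable
poly-actegories. We remove the hypothesis of representability. Every small
poly-actegory embeds fully and faithfully in the linear additive actegory
which it freely generates, and the embedding may be required to preserve any
set of existing connectives, limits, and colimits. It remains fully faithful
when one also freely adds negation, stored processes and, at both levels of
the logic, additives, impredicative polymorphism, and all positive inductive
and coinductive datatypes. Faithfulness is proved by building Hyland's envelope
inside a realizability model, and fullness by a candidates argument. Positivity
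cannot be dropped, and datatypes which are already present cannot always be
preserved.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When a concurrent language is given new types, what happens to the programs
whose interfaces mention only the old ones? Two things can go wrong. The new
rules may force two different programs to become equal, or they may produce a
program with an old interface which could not be written before. An extension
in which neither happens is \emph{conservative}. Categorically, this asks that
a certain morphism be faithful and full.

The logic of message passing of Cockett and Pastro~\cite{CP} has two levels,
one of sequential messages and one of channels. A system of sequential programs
and processes which is closed under plugging together is called a
\emph{poly-actegory}. Their main theorem \cite[Theorem~6.1]{CP} identifies the
\emph{representable} (additive) poly-actegories, which possess all the
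connectives of the logic, with the linear (additive) actegories. The primitive
processes from which the logic starts, however, form an arbitrary poly-actegory,
and the theorem does not say whether these survive when the connectives are
adjoined.

The question is more pressing for the features which that paper leaves for later
work, namely additives on channels and initial and final datatypes at both
levels. Datatypes on channels, or protocols, were studied by Yeasin~\cite{Y},
and the storing of processes as messages by Cockett and Norouzbeygi~\cite{CN}.
These are now part of the language CaMPL~\cite{CHLS}. For example, a bank which
answers requests until its client hangs up offers a channel of type
\[
\nu\alpha.\ \bot\times
\big(\mathrm{Request}\bullet(\mathrm{Response}\circ\alpha)\big).
\]
Once the bank is plugged to a client, this type disappears from the interface.
One would like to know that the result can be expressed without it, and that
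reasoning by coinduction on the hidden channel proves no new equations between
the old processes.

We prove this, with no hypothesis on the poly-actegory other than smallness
(Theorem~\ref{thm-main}). Any selection of the connectives of~\cite{CP},
negation, function types, stored processes, additives, second-order quantifiers,
and positive inductive and coinductive datatypes may be adjoined conservatively.
The datatypes may be nested, need not be strictly positive, and satisfy their
full uniqueness rules. Any set of connectives, limits, and colimits already
present may be kept. Messages may be linear, as in~\cite{CP}, or freely copied
and discarded. It follows that poly-actegories are exactly the full parts of
linear additive actegories (Corollary~\ref{cor-main}).

The closest earlier work is due to Shulman~\cite{S1}. He refined Hyland's
envelope~\cite{H2}, a Chu construction on presheaves, so as to embed a
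polycategory in a $*$-autonomous category while preserving chosen structure. He
then used Lafont's gluing method~\cite{Laf} to obtain conservativity for
fragments of propositional multiplicative-additive linear logic. Our proof has
the same plan, and for the propositional connectives it is an adaptation of his
to two levels. The essential new cases are the datatypes and the quantifiers, for
which set-valued presheaves are of no use. Already in sets there is no product
over all objects, and the positive functor $\alpha\mapsto 2^{2^\alpha}$ has no
fixed point. We therefore copy the given poly-actegory into a realizability model
chosen to fit it, and form the envelope there over the small complete category
of modest sets~\cite{H1}. This envelope has limits indexed by its own collection
of objects, and these supply all the binders.

For the cartesian, one-level setting, Breazu-Tannen and Meyer~\cite{BM} proved
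that polymorphism is conservative over simply typed equational theories, and
that models of the simply typed $\lambda$-calculus embed fully in polymorphic
ones. Fixed points in linear logic have been studied by Baelde~\cite{Bae} and,
semantically, by Fiore, Galal, and Jafarrahmani~\cite{FGJ}, among others. As far
as we know, the conservativity on proofs of datatypes and quantifiers is new
even over an ordinary polycategory.

\paragraph*{Outline of the paper.}
Section~\ref{sec-poly} describes all the connectives by a single universal
property. Section~\ref{sec-logic} defines the extended logic and states the
theorem. Faithfulness is proved in Section~\ref{sec-faithful} and fullness in
Section~\ref{sec-full}. Section~\ref{sec-act} draws the consequences for linear
actegories and refutes two stronger statements.

\section{Poly-actegories and representability}\label{sec-poly}

We use signed lists to avoid a separate argument for each connective. This
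device, and the general notion of a universal cone, are taken from~\cite{S2}.

\subsection{Signed sequents}

A (symmetric) poly-actegory $\cP$ has types of two \emph{sorts}: message types
$A,B,\ldots$ and channel types $X,Y,\ldots$. It has multimaps $\Phi\vdash A$ and
polymaps $\Phi\mid\Gamma\Vdash\Delta$, where $\Phi$ is a list of message types
and $\Gamma,\Delta$ are lists of channel types.

A \emph{signed type} $t$ is an input $T^-$ or an output $T^+$, and $\bar t$ is
$t$ with its sign reversed. A \emph{port} is a signed type other than a message
output. A \emph{process sequent} is a finite list of ports, and a \emph{message
sequent} is a finite list consisting of message inputs and one message output. We
write $\cP(\Sigma)$ for the set of polymaps or multimaps with sequent $\Sigma$,
and call its elements \emph{proofs}. As in~\cite{CP}, a \emph{map} $S\to T$ is a
proof of $S^-,T^+$ with $S$ and $T$ of the same sort. Each sort has a category of
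maps, and composition is written diagrammatically.

The structure of $\cP$ consists of identity maps, permutations of sequents (which
we suppress), and cuts
\[
\cP(\Sigma,t)\times\cP(\bar t,\Sigma')\longrightarrow\cP(\Sigma,\Sigma'),
\qquad (f,g)\mapsto f;g .
\]
Cuts are unital and equivariant. The associativity and interchange laws say that
two cuts may be made in either order. We write $f[g_1,\ldots,g_n]$ for the result
of cutting the $g_j$ against $n$ distinct entries of $f$. A \emph{morphism} of
poly-actegories preserves sorts and all this structure. It is \emph{fully
faithful} if it is bijective on each $\cP(\Sigma)$.

A poly-actegory is \emph{cartesian} if its message inputs are also equipped with
weakening and contraction, acting functorially and compatibly with cut. These
are the LNL polycategories of~\cite{S2}. Everything below has two readings: a
\emph{plain} one, and a \emph{cartesian} one in which all poly-actegories have,
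and all morphisms preserve, this extra structure.

\subsection{Representations}

If $s$ and $s'$ have the same sort and sign, an \emph{arrow} $s\to s'$ is a proof
of $\bar s,s'$. Thus it is a map when the sign is $+$ and a reversed map when the
sign is $-$. An arrow between two lists of the same length is a list of arrows.
It acts on proofs by cut.

Let $(\Lambda_i)_{i\in\mathbb I}$ be a small diagram of lists and arrows. A
\emph{cone} with vertex $t$ is a compatible family of proofs
$u_i\in\cP(\bar t,\Lambda_i)$. It is a \emph{representation} of the diagram if
\begin{equation}\label{eq-rep}
\cP(\Sigma,t)\longrightarrow\lim_i\cP(\Sigma,\Lambda_i),
\qquad f\mapsto(f;u_i)_i
\end{equation}
is bijective whenever $\Sigma,t$ is a sequent. Once the sort and sign of the
vertex are fixed, a representation is unique up to a unique invertible arrow
commuting with the cones.

Limits and colimits of types, in the sense appropriate to poly-actegories, are
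representations of diagrams of one-entry lists. The \emph{connectives} are the
representations of the finite discrete diagrams in Figure~\ref{fig-conn}. There
$\Store(\Lambda)$ is the message type of stored processes with process sequent
$\Lambda$. A poly-actegory is \emph{representable} if it has
$*,I,\ox,\top,\oplus,\bot,\circ,\bullet$, and \emph{additive} if it has $+$ and
$\mathbf 0$ on messages.

\begin{figure}[ht]
\[
\begin{array}{ll@{\qquad\qquad}ll}
\text{message type} & \text{lists} & \text{channel type} & \text{lists}\\ \hline
(A*B)^- & (A^-,B^-) & (X\ox Y)^- & (X^-,Y^-)\\
I^- & (\,) & \top^- & (\,)\\
(A+B)^- & (A^-),\ (B^-) & (X+Y)^- & (X^-),\ (Y^-)\\
\mathbf 0^- & \text{none} & \mathbf 0^- & \text{none}\\
(A\times B)^+ & (A^+),\ (B^+) & (X\times Y)^+ & (X^+),\ (Y^+)\\
\mathbf 1^+ & \text{none} & \mathbf 1^+ & \text{none}\\
(A\lo B)^+ & (A^-,B^+) & (X\oplus Y)^+ & (X^+,Y^+)\\
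\Store(\Lambda)^+ & \Lambda & \bot^+ & (\,)\\
 & & (X^*)^+ & (X^-)\\
 & & (A\circ X)^- & (A^-,X^-)\\
 & & (A\bullet X)^+ & (A^-,X^+)
\end{array}
\]
\caption{The connectives}\label{fig-conn}
\end{figure}

\section{The logic of message passing with datatypes}\label{sec-logic}

Fix a small poly-actegory $\cP$, whose types we call \emph{atoms}, and any set
$J$ of representations in $\cP$. The set $J$ records the structure which is to be
kept. It may be empty.

\subsection{Types}

Let $\Theta$ be a finite list of type variables, each with a sort. The types over
$\Theta$ are built from atoms and variables by the connectives and the following
\emph{binders}, each of which yields a type of the same sort as its body $T$.
\begin{itemize}
\item The \emph{quantifiers} $\forall\alpha.T$ and $\exists\alpha.T$. Here
$\alpha$ and $T$ may have any sorts.
\item The \emph{datatypes} $\mu\alpha.T$ and $\nu\alpha.T$. Here $\alpha$ and $T$
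have the same sort, and $T$ is \emph{positive} in $\alpha$: it has no
contravariant occurrence of $\alpha$.
\end{itemize}
An argument of a connective is covariant if in Figure~\ref{fig-conn} it has the
same sign as the vertex, and contravariant otherwise. The body of a binder is
covariant, and variances multiply as usual.

A \emph{fragment} $D$ is any selection of connectives and binders. We fix one and
consider only the types built from it. A substitution $\sigma$ of types over
$\Theta'$ for the variables of $\Theta$ sends $T$ to $T\sigma$, and $T[S]$ denotes
substitution for a single variable.

\subsection{Proofs and equations}\label{sec-models}

A \emph{model} $\cQ$ consists of the following data.
\begin{enumerate}[(M1)]
\item Poly-actegories $\cQ_\Theta$, whose types are the types over $\Theta$. Each
substitution $\sigma$ extends to a morphism $f\mapsto f\sigma$, functorially in
$\sigma$.
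\item A morphism $\iota:\cP\to\cQ_\emptyset$ which is the identity on atoms. The
members of $J$ must become representations in every $\cQ_\Theta$.
\item For each instance of a connective, a specified representation $(u_i)$ as in
Figure~\ref{fig-conn}.
\item For each pair $(t,s)$ of the form $((\forall\alpha.T)^+,T^+)$ or
$((\exists\alpha.T)^-,T^-)$, a proof $u\in\cQ_{\Theta,\alpha}(\bar t,s)$. Adding
the variable $\alpha$ and cutting with $u$ must give bijections
$\cQ_\Theta(\Sigma,t)\cong\cQ_{\Theta,\alpha}(\Sigma,s)$.
\item For each $M=\mu\alpha.T$, a map $\cons:T[M]\to M$, and for each
$g:T[S]\to S$ a map $\fold(g):M\to S$. This must be the unique $h$ such that
\[
\cons;h=T[h];g .
\]
Dual data are given for $\nu\alpha.T$.
\end{enumerate}
The specified proofs and operations must commute with substitution.

It remains to define $T[h]$. Given two substitutions $\sigma,\sigma'$ of types
over $\Theta'$, a \emph{$T$-family} $f:\sigma\to\sigma'$ consists of a map
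$\alpha\sigma\to\alpha\sigma'$ for each variable $\alpha$ with a covariant
occurrence in $T$, and a map $\alpha\sigma'\to\alpha\sigma$ for each $\alpha$
with a contravariant occurrence. Define $T(f):T\sigma\to T\sigma'$ by recursion
on $T$.
\begin{itemize}
\item An atom gives the identity, and a variable gives its component of $f$.
\item For a connective, the arguments give arrows
$k_i:\Lambda_i\sigma\to\Lambda_i\sigma'$. Then $T(f)$ is given by the unique
arrow $k:t\sigma\to t\sigma'$ with $k;u_i=u_i;k_i$ for all $i$.
\item A quantifier with body $T_0$ is treated in the same way, using (M4) and
$T_0(f,1_\alpha)$.
\item For $T=\mu\alpha.T_0$ put $T(f)=\fold(T_0(f,1_{T\sigma'});\cons)$, and
dually for $\nu$.
\end{itemize}
Now $T[h]$ is the value of $T$ on the family which is $h$ at $\alpha$ and the
identity elsewhere. In every model
\begin{equation}\label{eq-action}
T(f)\sigma=T(f\sigma),\qquad (T\tau)(f)=T(\tau(f)),\qquad T(1)=1,
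\end{equation}
where $\tau(f)$ is the family obtained by letting the types $\alpha\tau$ act on
$f$, or on $f$ read backwards for the contravariant components. The first two
equations follow from the clauses by induction on $T$. By the first, it suffices
to prove the third at the identity substitution, where it follows by induction
from the uniqueness in (M3)--(M5).

Regard the inverses of the bijections in (M2)--(M4) as operations. Models are
then the models of a many-sorted essentially algebraic theory, with arities
bounded in terms of $J$. Hence there is an initial model $\cL$, and it has no
proper submodel. This is the extended logic: its proofs are derivations from the
proofs of $\cP$, taken modulo the stated equations. We write
$\cP[D,J]=\cL_\emptyset$ for its closed part.

\begin{theorem}\label{thm-main}
For every small poly-actegory $\cP$, every set $J$ of representations in $\cP$,
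and every fragment $D$, the morphism
\[
\iota:\cP\longrightarrow\cP[D,J]
\]
is fully faithful. This holds in both the plain and the cartesian reading.
\end{theorem}

If $D$ has no binders, one may omit the nonempty $\Theta$ from the definition,
and the proof below is unchanged. Taking the connectives of~\cite{CP} for $D$
then gives the free representable additive poly-actegory on $\cP$ which keeps $J$.

\section{Realizability and faithfulness}\label{sec-faithful}

Since $\cL$ is initial, it suffices to find one model in which $\iota$ is
faithful.

\subsection{Assemblies}

We recall the standard realizability model of type theory~\cite{H1,LM,St}. Let
$\mathsf R$ be a combinatory algebra. An \emph{assembly} is a set in which each
element has a nonempty set of \emph{realizers} in $\mathsf R$. A context is an
assembly, and a type over it is any family of assemblies indexed by its elements.
A term is a section which is \emph{tracked}: some element of $\mathsf R$ sends
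realizers of each argument to realizers of its value. This interprets extensional
dependent type theory with $\Pi$-types, $\Sigma$-types, equality types, finite
sums, and lists.

An assembly is \emph{modest} if distinct elements have no common realizer.
Equality types are modest, and modest types are closed under $\Sigma$. Crucially,
a product of modest types over an \emph{arbitrary} type is modest. Let
$\mathsf U$ be the assembly of partial equivalence relations on $\mathsf R$, each
realized by everything. Every family of modest assemblies is canonically
isomorphic to the family named by a term of type $\mathsf U$. So the modest types
themselves form a type.

We choose $\mathsf R$ to fit $\cP$ and $J$, using a large version of Engeler's
graph algebra~\cite{E}. Let $\kappa$ be an uncountable regular cardinal which
exceeds the number of types and proofs of $\cP$ and the size of every diagram in
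$J$. Take a set $G$ of size $2^\kappa$ and an injection
$(a,b)\mapsto\langle a,b\rangle\in G$, defined for $b\in G$ and $a\subseteq G$
with $|a|<\kappa$. Let $\mathsf R$ be the power set of $G$, with
\[
x\cdot z=\{b:\langle a,b\rangle\in x\text{ for some }a\subseteq z\}.
\]
Call a function $\mathsf R^n\to\mathsf R$ \emph{continuous} if its value is the
union of its values at subsets of the arguments of size less than $\kappa$.
Application is continuous, and continuous functions compose because $\kappa$ is
regular. If $\varphi(\vec x,z)$ is continuous then so is
$\psi(\vec x)=\{\langle a,b\rangle:b\in\varphi(\vec x,a)\}$, and
$\psi(\vec x)\cdot z=\varphi(\vec x,z)$. Hence $\mathsf R$ is a combinatory
algebra in which every continuous function is represented.

Identify each set $S$ of size less than $\kappa$ with a subset of $G$. Let $\dd S$
be the modest assembly on $S$ in which $\{s\}$ is the only realizer of $s$.

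\begin{lemma}\label{lem-d}
\begin{enumerate}[(a)]
\item Every section of a family of assemblies over $\dd S$ is tracked.
\item Let $S=\lim_{i\in\mathbb I}S_i$, where $S$, $\mathbb I$, and all $S_i$ have
size less than $\kappa$. Then $\dd S$ is the limit of the $\dd S_i$ over
$\dd\mathbb I$, as computed in the type theory.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose a realizer $r_s$ of the value at $s$. The function
$z\mapsto\bigcup_{s\in z\cap S}r_s$ is continuous and sends $\{s\}$ to $r_s$.

(b) The comparison is a bijection, and it is tracked by (a). A realizer of a
compatible family $(s_i)$ provides an $x$ with $x\cdot\{i\}=\{s_i\}$ for all $i$.
So the inverse is tracked by means of
\[
x\mapsto\{s\in S: s_i\in x\cdot\{i\}\text{ for all }i\}.
\]
This is continuous, as each of the fewer than $\kappa$ conditions is witnessed by
one element of $x$.
\end{proof}

Apply $\dd$ to all the sets which make up $\cP$. By (a), used repeatedly, all its
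operations become terms, and they satisfy the same equations. For a member of
$J$, the map~\eqref{eq-rep} is invertible in the type theory: this holds for each
$\Sigma$ by (b), and uniformly in $\Sigma$ by (a). We now omit $\dd$.

\emph{Until Section~\ref{sec-interp} all constructions take place in the type
theory.} Thus a category has a type of objects, a functor is a term, and an
assertion of existence provides a term.

\subsection{Complete categories}

Call a category \emph{complete} if it has specified equalizers and specified
products over every type. The category $\mathsf U$ of modest types is complete
and cartesian closed. The next lemma is Freyd's adjoint functor theorem, which
here needs no solution set.

\begin{lemma}\label{lem-freyd}
A complete category $\cK$ has all colimits. Every limit-preserving functor out of
$\cK$ has a left adjoint. Every endofunctor of $\cK$ has an initial algebra and a
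final coalgebra, given as functions of the endofunctor.
\end{lemma}

\begin{proof}
Let $P$ be the product of all objects of $\cK$, with projections $\pi_Z$, and let
$e:O\to P$ be the joint equalizer of all endomorphisms of $P$. Then $O$ has a map
to every object. Let $m:Z\to O$ be the equalizer of two parallel maps out of $O$.
Comparing the endomorphism $\pi_Z;m;e$ with the identity gives $e;\pi_Z;m;e=e$.
So $e;\pi_Z;m=1$, and the two maps are equal. Thus $O$ is initial.

Categories of cocones, comma categories of a limit-preserving functor, and
categories of algebras are again complete, so they have initial objects. Finally
$\cK^{\mathrm{op}}$ is now complete, which gives final coalgebras.
\end{proof}

Let $\cB$ be a symmetric monoidal category with modest hom-types, whose tensor we
write by juxtaposition. Let $\widehat\cB$ be the complete category of functors
$\cB^{\mathrm{op}}\to\mathsf U$. We use two results of Day.
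\begin{itemize}
\item Convolution makes $\widehat\cB$ symmetric monoidal closed, with
$(U\lo V)(b)=\widehat\cB(U,V(b\,-))$. The Yoneda embedding $y$ is strong symmetric
monoidal. So is the left adjoint of restriction along a strong symmetric monoidal
functor. If the tensor of $\cB$ is cartesian, so is convolution~\cite{D1,IK}.
\item A reflective full subcategory of a symmetric monoidal closed category which
is closed under every $V\lo-$ is symmetric monoidal closed. Its tensor is the
reflection of the ambient tensor, and the reflection is a symmetric monoidal
adjunction~\cite{D2}.
\end{itemize}
The first holds over any complete and cocomplete cartesian closed base, and
$\mathsf U$ is one by Lemma~\ref{lem-freyd}. The proofs of both are equational
calculations with specified ends, coends, and adjunctions, so they are valid in
the type theory.

Given a family $(K_s)$ of presheaves, indexed by any type, call a map $w$ of
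$\widehat\cB$ \emph{trivial} if every $w\lo K_s$ is invertible. Call a presheaf $U$
\emph{local} if $w\lo U$ is invertible for every trivial $w$.

\begin{lemma}\label{lem-local}
The local presheaves form a complete symmetric monoidal closed category which
contains every $V\lo K_s$. Its inclusion in $\widehat\cB$ has a strong symmetric
monoidal left adjoint which inverts the trivial maps. Its tensor is cartesian if
that of $\cB$ is.
\end{lemma}

\begin{proof}
Each $K_s$ is local. The functor $w\lo-$ commutes with limits and with $V\lo-$, so
local presheaves are closed under both. Lemma~\ref{lem-freyd} gives the left
adjoint, and Day's reflection theorem gives the monoidal structure. If $w$ is
trivial and $U$ is local, then evaluating $w\lo U$ at the unit of $\cB$ shows that
$\widehat\cB(w,U)$ is invertible. So the reflection of $w$ is invertible. The last
claim holds because finite products of local presheaves are local.
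\end{proof}

\subsection{Presheaves on contexts}

Let $\cW$ be the following category. Its objects are the process sequents of
$\cP$. A morphism $\Sigma\to(t_1,\ldots,t_n)$ distributes the entries of $\Sigma$
among lists $\Sigma_1,\ldots,\Sigma_n$ and gives proofs
$g_j\in\cP(\Sigma_j,\bar t_j)$. In the cartesian reading only the channel entries
are distributed, and every $\Sigma_j$ receives all the message entries.
Composition is by cut, followed in the cartesian reading by the weakenings and
contractions which restore one copy of each message entry. Concatenation makes
$\cW$ symmetric monoidal.

The same cuts make $K(\Sigma)=\cP(\Sigma)$ a presheaf on $\cW$. Put
$K[\Lambda]=y\Lambda\lo K$, so that $K[\Lambda](\Sigma)\cong\cP(\Sigma,\Lambda)$.
For a signed channel type $t$ we have, by the definition of $\cW$,
\begin{equation}\label{eq-yt}
y(t)\cong K[\bar t\,].
\end{equation}
Let $\cC\subseteq\cW$ be the full monoidal subcategory of lists of message inputs.
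In the cartesian reading its tensor is cartesian. Write
$r:\widehat\cW\to\widehat\cC$ for restriction and $\ell$ for its left adjoint. For
a message type $A$ write $yA$ for the presheaf $\Phi\mapsto\cP(\Phi,A^+)$ on
$\cC$, which is represented by $A^-$.

We apply Lemma~\ref{lem-local} twice.
\begin{itemize}
\item $\cV\subseteq\widehat\cW$ consists of the local presheaves for the single
presheaf $K$. Its reflector is $a$.
\item $\cS\subseteq\widehat\cC$ consists of the local presheaves for the family of
all $yA$ together with all $rV$ for $V\in\cV$. Its reflector is $a'$, and we write
its tensor as $*$.
\end{itemize}
Then $r$ sends $\cV$ into $\cS$, and the restriction $L:\cS\to\cV$ of $a\ell$ is
its left adjoint. Since each $rV$ is local, $a\ell$ inverts the units of the
reflection $a'$. These units are the monoidal structure maps of the inclusion of
$\cS$. Therefore $L$ is strong symmetric monoidal, and $La'\cong a\ell$ monoidally.

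\subsection{The envelope}

We define a poly-actegory $\cE$ by adding message inputs to the polycategorical
Chu construction \cite[Section~4]{S1}.

Its message types are the objects of $\cS$, and its multimaps are the morphisms
$A_1*\cdots*A_n\to B$. A channel type $X$ consists of objects $|X^-|$ and $|X^+|$
of $\cV$ and a \emph{pairing} $|X^-|\ox|X^+|\to K$. For a message type put
$|A^-|=LA$. For a process sequent $\Sigma$ let $|\Sigma|$ be the tensor of the
$|s|$ over its entries $s$. A polymap $f\in\cE(\Sigma)$ consists of
\[
\text{a \emph{body} }f_0:|\Sigma|\to K
\qquad\text{and \emph{lifts} }f_s:|\Sigma\setminus s|\to|\bar s|,
\]
one lift for each channel entry $s$, such that $f_s\ox 1_{|s|}$ followed by the
pairing is $f_0$.

An identity has the pairing as its body and identities as its lifts. Consider
$f\in\cE(\Sigma,t)$ and $g\in\cE(\bar t,\Sigma')$, with $t$ a channel. The body
of $f;g$ is $f_t\ox g_{\bar t}$ followed by the pairing. Its lift at $s\in\Sigma$
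is $(1\ox g_{\bar t});f_s$, and its lift at $s\in\Sigma'$ is $(f_t\ox1);g_s$. A
multimap is cut into a polymap by precomposing the body and all lifts with its
image under $L$. In the cartesian reading, diagonals and projections act in the
same way.

The order of cuts is immaterial. Indeed, the lift of a tree of cuts at a free
channel is obtained by directing the tree towards that channel and composing the
corresponding lifts. The body is obtained by directing the tree towards any one
polymap and using its body, and the lifting equations show that the choice does
not matter. So $\cE$ is a poly-actegory.

For a process sequent $\Lambda$, let $H\Lambda\in\cV$ be the wide pullback, over
$|\Lambda|\lo K$, of the maps
\begin{equation}\label{eq-legs}
\big(|\Lambda\setminus s|\lo|\bar s|\big)\longrightarrow\big(|\Lambda|\lo K\big)
\end{equation}
induced by the pairings of the channel entries $s$. A morphism $U\to H\Lambda$ is
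thus a body $U\ox|\Lambda|\to K$ together with lifts at all channel entries of
$\Lambda$.

\begin{proposition}\label{prop-complete}
Let $(\Lambda_i)$ be a diagram in $\cE$, indexed by any category of the type
theory. Fix a sort and sign for $t$ such that each $\bar t,\Lambda_i$ is a
sequent. Then the diagram has a specified representation with a vertex of that
sort and sign. In particular, both categories of maps of $\cE$ are complete.
\end{proposition}

\begin{proof}
We give bijections $\cE(\Sigma,t)\cong\lim_i\cE(\Sigma,\Lambda_i)$ which commute
with cuts on $\Sigma$. This suffices: if $(u_i)$ is the image of the identity,
then $f=f;1$ is sent to $(f;u_i)$.

\emph{The vertex is a channel.} The objects $|\Lambda_i|$ are contravariant in $i$
and the objects $H\Lambda_i$ are covariant. Put
\[
|t|=\colim_i|\Lambda_i|,\qquad |\bar t\,|=\lim_i H\Lambda_i .
\]
The pairing is defined on $|\Lambda_i|\ox|\bar t\,|$ by projecting to $H\Lambda_i$
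and evaluating the body. Consider $f\in\cE(\Sigma,t)$. Since $\ox$ preserves
colimits, its body and its lifts at entries of $\Sigma$ amount to compatible
bodies $|\Sigma|\ox|\Lambda_i|\to K$ with compatible lifts at the entries of
$\Sigma$. Its remaining lift $|\Sigma|\to\lim_iH\Lambda_i$ amounts to compatible
lifts of these same bodies at the entries of the $\Lambda_i$. Together these data
are exactly a compatible family of polymaps.

\emph{The vertex is a message input $C^-$.} Each $\Lambda_i$ is a list of message
inputs. Let $C$ be the colimit in $\cS$ of their tensors. The bijections hold for
both kinds of sequent because $*$, $\ox$, and $L$ preserve colimits and $L$ is
strong monoidal.

\emph{The vertex is a message output $C^+$.} If $\Lambda_i$ is a process sequent
put $C_i=rH\Lambda_i$. If $\Lambda_i=(A_1^-,\ldots,A_n^-,B^+)$ put
$C_i=(A_1*\cdots*A_n)\lo B$. In either case
$\cE(\Phi,C_i^+)\cong\cE(\Phi,\Lambda_i)$ by adjunction. Let $C=\lim_iC_i$.

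Each bijection consists of currying, transposing, and composing with limit or
colimit cones. By the formulas for cut, these commute with cuts on $\Sigma$.
Products and equalizers of types are the case of one-entry lists of sign $+$.
\end{proof}

\subsection{The embedding}

Define $E:\cP\to\cE$ on types as follows. A message type $A$ goes to $yA$. A
channel type $X$ goes to the pair $|X^\pm|=y(X^\pm)$, which lies in $\cV$
by~\eqref{eq-yt}. Its pairing corresponds to the identity in $K(X^-,X^+)$. We
leave $E$ implicit on types.

\begin{proposition}\label{prop-embed}
This extends to a fully faithful morphism $E:\cP\to\cE$ which sends each member
of $J$ to a representation.
\end{proposition}

\begin{proof}
The tensor in $\cS$ of a list $\Phi$ of atoms is $a'y\Phi$, so the Yoneda lemma
gives $\cE(\Phi,A^+)\cong\cP(\Phi,A^+)$. Similarly $|\Lambda|\cong ay\Lambda$ for
each process sequent $\Lambda$ of $\cP$. By~\eqref{eq-yt}, the map
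$|\bar s|\to(|s|\lo K)$ is invertible for each atomic channel $s$. So the
maps~\eqref{eq-legs} are invertible, whence
\[
H\Lambda\cong K[\Lambda]
\qquad\text{and}\qquad
\cE(\Lambda)\cong\cV(ay\Lambda,K)\cong\cP(\Lambda).
\]
These bijections define $E$ on proofs.

A proof $f\in\cP(\Sigma,t)$, with $t$ a channel, is also a morphism
$\Sigma\to\bar t$ of $\cW$, and the lift of $Ef$ at $t$ is its image under $ay$.
In $\cP$, the cut $f;g$ is the restriction of $g\in K(\bar t,\Sigma')$ along this
morphism tensored with $\Sigma'$. Hence $E(f;g)$ and $Ef;Eg$ have the same body,
and so they are equal. Cutting with a multimap and applying a structural rule are
likewise restrictions along morphisms of $\cC$ or $\cW$, and they are preserved
because $La'\cong a\ell$ monoidally. Identities are preserved by definition.

Now let $u_i\in\cP(\bar t,\Lambda_i)$ be a member of $J$. Let $t'$ be the vertex
given by Proposition~\ref{prop-complete} for the same diagram, sort, and sign.
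The cone $(Eu_i)$ induces an arrow $c:t\to t'$, and we must show that it is
invertible.

If $t$ is a port, the $u_i$ are morphisms $\Lambda_i\to t$ of $\cW$ and induce
$w:\colim_iy\Lambda_i\to y(t)$. The component of $w\lo K$ at $\Sigma$ is the
map~\eqref{eq-rep}. So $w$ is trivial.

If $t$ is a channel, the two lifts of $c$ are
\[
aw:\colim_i|\Lambda_i|\to|t|
\qquad\text{and}\qquad
w\lo K:K[t]\to\lim_iK[\Lambda_i].
\]
Both are invertible.

If $t$ is a message input, then $c$ is given by $a'v$, where $v$ is the map
defined like $w$ but in $\widehat\cC$. Each $v\lo yA$ is invertible,
by~\eqref{eq-rep} for message sequents. For $V\in\cV$ the map
$v\lo rV\cong r(w\lo V)$ is invertible, since $w$ is trivial. So $v$ is trivial
and $a'v$ is invertible.

If $t$ is a message output, then $c$ is a map of presheaves on $\cC$. Its
component at $\Phi$ is
\[
\cP(\Phi,t)\longrightarrow\lim_i\cE(\Phi,\Lambda_i)\cong\lim_i\cP(\Phi,\Lambda_i),
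\]
which is again~\eqref{eq-rep}.
\end{proof}

\subsection{Interpreting the binders}\label{sec-interp}

The types of $\cE$ of each sort form an assembly. So do the \emph{environments}
$\rho$ for $\Theta$, which assign a type of $\cE$ to each variable. By recursion
on $T$ we define, in the type theory, a functor $\sem T$ from the category of
environments and $T$-families to the appropriate category of maps of $\cE$.
\begin{itemize}
\item Atoms are interpreted by $E$ and variables by $\rho$.
\item Connectives are interpreted by Proposition~\ref{prop-complete}.
\item For a quantifier with body $T_0$, apply Proposition~\ref{prop-complete} to
the discrete diagram of the $\sem{T_0}(\rho,x)$, with sign $+$ for $\forall$ and
$-$ for $\exists$. Here $x$ ranges over \emph{all} types of $\cE$ with the sort
of the bound variable.
\item For a datatype with body $T_0$, take the initial algebra or final coalgebra
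of $x\mapsto\sem{T_0}(\rho,x)$. This is an endofunctor by positivity, so
Proposition~\ref{prop-complete} and Lemma~\ref{lem-freyd} apply.
\end{itemize}
On families $\sem T$ is defined by the clauses of Section~\ref{sec-models}.
Functoriality follows from that of the subexpressions and the uniqueness in each
universal property. Every construction used is a function of the diagram or
endofunctor to which it is applied. Therefore induction on $T$, for objects and
families together, gives the equality
$\sem{T\sigma}\rho=\sem T(\sem\sigma\rho)$.

We now return to ordinary sets. Let $\cQ_\Theta(\Sigma)$ be the set of elements of
the assembly
\[
\prod_\rho\cE(\sem\Sigma\rho).
\]
Define the poly-actegory structure pointwise, and substitution by precomposition
with $\sem\sigma$. This gives (M1), and (M3) holds pointwise. Condition (M4) is
the isomorphism
\[
\prod_\rho\cE(\sem\Sigma\rho,\sem t\rho)\cong
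\prod_\rho\prod_x\cE(\sem\Sigma\rho,\sem s(\rho,x)).
\]
Define $\cons$, $\fold$, and their duals pointwise. The resulting operation $T(f)$
is pointwise $\sem T$, since both are given by the same clauses, and so (M5) holds.
All these operations commute with substitution.

For (M2) take $\iota=E$. By Proposition~\ref{prop-embed} each member of $J$ is a
representation in the type theory. Products over $\rho$ commute with limits, and
by Lemma~\ref{lem-d}(a) the elements of a limit over $\dd\mathbb I$ are all the
compatible families. So the member is a representation in $\cQ_\Theta$.

Thus $\cQ$ is a model. Its morphism $\iota$ is faithful by
Proposition~\ref{prop-embed}, and it factors through the initial model. We
conclude:

\begin{proposition}\label{prop-faithful}
The morphism $\iota:\cP\to\cP[D,J]$ is faithful.
\end{proposition}

\section{Candidates and fullness}\label{sec-full}

Fullness of $E$ does not settle the matter, because the interpretation in $\cE$
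might identify a new proof with an old one. We use candidates in the manner of
Girard~\cite{G}, in the form of gluing along an orthogonality~\cite{HS,S1}. The
lifting of fixed points through such a gluing is studied in~\cite{FGJ}. This
section takes place in ordinary set theory.

\subsection{Candidates}

Write $\cF=\cP[D,J]$, and call a proof of $\cF$ \emph{old} if it lies in the image
of $\iota$. A \emph{probe} for a closed signed type $t$ is a proof in some
$\cF(\Sigma,t)$ where $\Sigma$ consists of atoms. A probe $f$ for $t$ and a probe
$g$ for $\bar t$ are \emph{orthogonal} if $f;g$ is old. We write $Z^\perp$ for the
set of probes orthogonal to all members of $Z$.

A \emph{candidate} $R$ on a closed type $T$ consists of sets $R(T^+)$ and $R(T^-)$
of probes, each of which is the orthogonal of the other. Suppose that candidates
are given on the entries of a sequent $t_1,\ldots,t_n$; we use the letter $R$ for
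all of them. A proof $f$ of this sequent is \emph{good} if $f[g_1,\ldots,g_n]$ is
old whenever $g_j\in R(\bar t_j)$ for all $j$. Since $R(t)=R(\bar t\,)^\perp$, we
may single out any one entry:
\begin{equation}\label{eq-good}
f\in\cF(\Sigma,t)\text{ is good}\quad\Longleftrightarrow\quad
f[\vec g\,]\in R(t)\text{ for all }\vec g\in R(\bar\Sigma).
\end{equation}

\begin{lemma}\label{lem-good}
Identities are good when both entries have the same candidate. Good proofs are
closed under cuts and structural rules which respect the candidates.
\end{lemma}

\begin{proof}
The first claim is immediate from~\eqref{eq-good}. If $f$ and $f'$ are good, then
$(f;f')[\vec g,\vec g\,']=f[\vec g\,];f'[\vec g\,']$ is a cut of a member of $R(t)$
with a member of $R(\bar t\,)$, and so it is old. Cutting probes into a permuted,
weakened, or contracted good proof gives the result of applying structural rules
to an old proof, and this is old.
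\end{proof}

\begin{lemma}\label{lem-induced}
Let $u_i\in\cF(\bar t,\Lambda_i)$ be any family of proofs, with candidates given
on the entries of each $\Lambda_i$. There is a candidate on the type of $t$ for
which a proof $f\in\cF(\Sigma,t)$ is good if and only if every $f;u_i$ is good. In
particular the $u_i$ are good.
\end{lemma}

\begin{proof}
Put
\[
R(t)=\{u_i[\vec k\,]:i\text{ arbitrary},\ \vec k\in R(\bar\Lambda_i)\}^\perp,
\qquad R(\bar t\,)=R(t)^\perp .
\]
By~\eqref{eq-good}, $f$ is good exactly when all the proofs
$f[\vec g\,];u_i[\vec k\,]=(f;u_i)[\vec g,\vec k\,]$ are old. For the last claim
take $f$ to be the identity.
\end{proof}

We call this the candidate \emph{induced} by the $u_i$.

\subsection{The candidate of a type}

A \emph{valuation} $\xi$ of $\Theta$ is a closed substitution $\sigma$ together
with a candidate on each $\alpha\sigma$. We define a candidate $T\xi$ on $T\sigma$
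by recursion on $T$.
\begin{itemize}
\item A variable has its given candidate.
\item For an atom, take the old probes of each sign. Old probes are orthogonal to
each other, and a probe orthogonal to the identity is old. So this is a candidate.
\item For a connective, take the candidate induced by its representing proofs.
\item For a quantifier with body $T_0$, take the candidate induced by the
instances $u(\sigma,S)$ of the proof in (M4). The family is indexed by all closed
types $S$ of the sort of the bound variable and all candidates $R$ on $S$, and the
body is given the candidate $T_0(\xi,R)$.
\item For $T=\mu\alpha.T_0$, call a candidate $R$ on $T\sigma$ \emph{closed} if
$\cons$ is good from $T_0(\xi,R)$ to $R$. Let $T\xi$ be induced on $(T\sigma)^+$ by
the identity maps into all the closed candidates. The definition for $\nu$ is dual.
\end{itemize}
The proofs used here are stable under substitution, so induction gives
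$(T\tau)\xi=T(\tau\xi)$, where $\tau\xi$ is the valuation
$\alpha\mapsto(\alpha\tau)\xi$.

\begin{lemma}\label{lem-data}
Let $\xi$ and $\xi'$ be valuations.
\begin{enumerate}[(a)]
\item If $f$ is a $T$-family of good maps from $\xi$ to $\xi'$, then $T(f)$ is
good from $T\xi$ to $T\xi'$.
\item If $T=\mu\alpha.T_0$, then $\cons$ is good from $T_0(\xi,T\xi)$ to $T\xi$. If
moreover $g$ is good from $T_0(\xi,R')$ to $R'$, then $\fold(g)$ is good from $T\xi$
to $R'$. The dual statements hold for $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $T$, and begin with (b). For every closed $R$ the identity is
good from $T\xi$ to $R$. By (a) for $T_0$ and~\eqref{eq-action}, the identity is
then good from $T_0(\xi,T\xi)$ to $T_0(\xi,R)$. Hence $\cons$ is good from
$T_0(\xi,T\xi)$ to every closed $R$, and so to $T\xi$ by Lemma~\ref{lem-induced}.

Next put $h=\fold(g)$, and let $R$ be the candidate induced on the domain of $h$ by
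$h$ and $R'$. By (M5) and~\eqref{eq-action},
\[
\cons;h=T_0(1,h);g .
\]
By (a) for $T_0$, the right side is good from $T_0(\xi,R)$ to $R'$.
Lemma~\ref{lem-induced} now shows that $R$ is closed. So the identity is good from
$T\xi$ to $R$, and $h$ is good from $T\xi$ to $R'$. Lemmas~\ref{lem-good}
and~\ref{lem-induced} hold for both signs, so reversing all maps proves the
statements for $\nu$.

Part (a) is clear for atoms and variables. For a connective, the right side of the
defining equation $k;u_i=u_i;k_i$ is good by induction, so $k$ is good by
Lemma~\ref{lem-induced}. For a quantifier, substitute each closed $S$ into the
defining equation and argue in the same way, using that $1_S$ is good for each
candidate on $S$. For $T=\mu\alpha.T_0$, the map $T_0(f,1);\cons$ is good from
$T_0(\xi,T\xi')$ to $T\xi'$ by induction and (b). So its fold $T(f)$ is good by (b).
The case of $\nu$ is dual.
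\end{proof}

\subsection{Fullness}

We must check that the structure recorded in $J$ agrees with the candidates.

\begin{lemma}\label{lem-J}
If $u_i\in\cP(\bar t,\Lambda_i)$ is a member of $J$, then the candidate induced on
$t$ by the $\iota u_i$ is the candidate of old probes.
\end{lemma}

\begin{proof}
Let $R$ be the induced candidate. Old probes for $t$ lie in $R(t)$, because old
proofs are closed under cut. Conversely let $f\in R(t)$. Taking identities for
$\vec k$ in the definition of $R(t)$ shows that $f;\iota u_i=\iota h_i$ for some
proofs $h_i$ of $\cP$. They are compatible by Proposition~\ref{prop-faithful}. As
$(u_i)$ is a representation in $\cP$, there is an $h$ with $h_i=h;u_i$ for all $i$.
As $(\iota u_i)$ is a representation in $\cF$, we get $f=\iota h$.
\end{proof}

Call $f\in\cL_\Theta(\Sigma)$ \emph{valid} if, for every valuation $\xi$ with
underlying substitution $\sigma$, the proof $f\sigma$ is good for the candidates
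$\Sigma\xi$. The valid proofs are closed under all the operations of a model.
\begin{itemize}
\item For (M1), use Lemma~\ref{lem-good} and the equation $(T\tau)\xi=T(\tau\xi)$.
\item For (M2), old proofs are good. The inverses of the
bijections~\eqref{eq-rep} preserve validity by Lemmas~\ref{lem-induced}
and~\ref{lem-J}.
\item For (M3) and (M4), use Lemma~\ref{lem-induced}. In (M4) note that a valuation
of $\Theta,\alpha$ is exactly a valuation of $\Theta$ together with a pair $(S,R)$.
\item For (M5), use Lemma~\ref{lem-data}(b).
\end{itemize}
The initial model has no proper submodel, so every proof is valid. In particular,
every $f\in\cF(\Sigma)$ with $\Sigma$ atomic is good. Identities are old probes, so
$f=f[1,\ldots,1]$ is old. We have shown:

\begin{proposition}
The morphism $\iota:\cP\to\cP[D,J]$ is full.
\end{proposition}

With Proposition~\ref{prop-faithful}, this proves Theorem~\ref{thm-main}.

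\section{Linear actegories}\label{sec-act}

\subsection{The representation theorem}

By \cite[Theorem~6.1]{CP}, the two categories of maps of a representable (additive)
poly-actegory form a linear (additive) actegory, and every linear (additive)
actegory arises in this way. By a \emph{full part} of a linear actegory we mean the
poly-actegory obtained by choosing some of its types and keeping all the proofs
between them.

\begin{corollary}\label{cor-main}
Up to isomorphism, the small poly-actegories are exactly the full parts of the
small linear additive actegories. The inclusion may be required to preserve any
given set of representations.

Moreover, the linear actegory $(\cA,\cX)$ may be chosen so that $\cA$ is monoidal
closed, $\cX$ is $*$-autonomous, both have finite products, finite coproducts, and
all the datatypes of Section~\ref{sec-logic}, and
\[
A\circ X\cong FA\ox X,\qquad A\bullet X\cong(FA)^*\oplus X
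\]
for a strong symmetric monoidal functor $F:\cA\to\cX$ with a right adjoint. For a
cartesian poly-actegory, $\cA$ may be chosen cartesian closed.
\end{corollary}

\begin{proof}
A full part is a poly-actegory. Conversely, take $\cF=\cP[D,J]$ with $D$ the largest
fragment. It is representable and additive, so it determines a linear additive
actegory $(\cA,\cX)$. By Theorem~\ref{thm-main}, $\cP$ is a full part of it. The
connective $\lo$ makes $\cA$ closed, and a symmetric linearly distributive category
with negation is $*$-autonomous~\cite{CS}.

Put $FA=A\circ\top$, so that $(FA)^-$ represents the list $(A^-)$. Then $F(A*B)$ and
$FA\ox FB$, as inputs, both represent $(A^-,B^-)$, while $FI$ and $\top$ both
represent the empty list. Uniqueness of representations gives natural and coherent
isomorphisms which make $F$ strong symmetric monoidal. In the same way the two sides
of the displayed isomorphisms represent $(A^-,X^-)$ and $(A^-,X^+)$ respectively.
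Finally,
\[
\cX(FA,X)\cong\cF(A^-,X^+)\cong\cA(A,\Store(X^+)).
\]
In the cartesian reading $*$ is the product.
\end{proof}

Cockett and Pastro observe that a linear actegory need not come from a monoidal
adjunction of the kind considered by Benton~\cite{B}. The corollary shows that every
small one embeds fully, with all its structure, in one which comes from a monoidal
adjunction.

One may also take for $\cP$ a polycategory, regarded as a cartesian poly-actegory
with no message types. Then $X\mapsto F\,\Store(X^+)$ is an exponential
comonad~\cite{B}. Thus every small symmetric polycategory embeds fully, keeping any
set of representations, in a model of classical linear logic with additives,
exponentials, second-order quantifiers, and least and greatest fixed points.

\subsection{The limits of conservativity}

Two stronger statements suggest themselves. One might hope to add recursive types
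which are not positive. One might also hope to keep the datatypes which $\cP$
already has, just as one keeps the members of $J$.

The second hope is justified for datatypes obtained by iteration. Let $T$ be built
from connectives and be positive in its one variable. Suppose that its initial chain
$\mathbf 0\to T\mathbf 0\to\cdots$ can be formed in $\cP$ up to an invertible step
$T^\lambda\mathbf 0\to T^{\lambda+1}\mathbf 0$, and that all the connectives and
colimits involved belong to $J$. It is then still the initial chain in $\cP[D,J]$.
An initial chain which stops gives an initial algebra~\cite{A}, so
$T^\lambda\mathbf 0$ remains one. In general, however, both statements fail.

\begin{proposition}
Let $\cP$ be the cartesian poly-actegory with one message type $N$, no channel types,
and no polymaps, whose multimaps are the primitive recursive functions. Let
$\cP\to\cQ$ be a fully faithful morphism to a cartesian poly-actegory with $*$, $I$,
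$+$, and $\lo$ on messages. Then:
\begin{enumerate}[(a)]
\item no message type $B$ of $\cQ$ is isomorphic to $B\lo N$;
\item zero and successor do not make $N$ an initial algebra for $I+(-)$ in $\cQ$,
although in $\cP$ every primitive recursion has a unique solution.
\end{enumerate}
\end{proposition}

\begin{proof}
The category of messages of $\cQ$ is cartesian closed. If $B\cong B\lo N$, then
Lawvere's theorem~\cite{Law} gives every endomorphism of $N$ a fixed point $I\to N$.
By fullness and faithfulness the successor function would then have a fixed point.
This proves (a).

Suppose that $N$ is an initial algebra. Iteration with a parameter
$g:N\lo N$ defines an endomorphism $\theta$ of $N\lo N$ with
\[
\theta(g)(0)=g(1),\qquad\theta(g)(y+1)=g(\theta(g)(y)).
\]
Iterating $\theta$ from the successor gives a multimap $p:N,N\vdash N$ with
\[
p(0,y)=y+1,\quad p(x+1,0)=p(x,1),\quad p(x+1,y+1)=p(x,p(x+1,y)).
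\]
By fullness $p$ comes from $\cP$, and by faithfulness these equations hold there. So
Ackermann's function would be primitive recursive, which is false. This proves (b).
\end{proof}

\section{Conclusion}

The correspondence between poly-actegories and linear actegories extends beyond the
representable case: every small poly-actegory is a full part of the linear actegory
which it generates. The features left aside in~\cite{CP}, channel additives and
datatypes at both levels, can be added without changing this, as can stored processes
and polymorphism. A program written with all of them, whose interface is primitive,
is equal to exactly one primitive program.

The theorem concerns equality of proofs in the symmetric setting. It does not give a
rewriting procedure which finds the primitive program, and it does not cover the
general recursion or the races of CaMPL. We have also given only a sufficient
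condition for an existing datatype to survive the extension. A useful condition which
is also necessary remains to be found.

\end{document}
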